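\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\Ug}{\mathcal{U}\mathfrak{g}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\End}{End}

\begin{document}

\centerline{\Large\textbf{Infinitesimal Hecke algebras via a trace identity}}
\bigskip\bigskip

\centerline{\sf Table of Contents}
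\smallskip
\centerline{\footnotesize\parbox[t]{80mm}{
1.\quad{\tt Introduction}\newline
2.\quad{\tt The Jacobi identity}\newline
3.\quad{\tt General linear and symplectic cases}}}

\vskip .4in

{\sl For a finite group acting on a vector space, Drinfeld \cite{Dr}
determined which commutation relations preserve a PBW basis. This note
concerns the same question for two families of classical Lie algebras.
The answer is due to Etingof, Gan and Ginzburg; what we offer is a
shorter way to reach it.}

\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In \cite{EGG}, Section 4, Etingof, Gan and Ginzburg attach an algebra
$\HH_\kappa$ to a Lie algebra $\g$, a $\g$-module $V$, and an equivariant
skew-symmetric pairing $\kappa:V\times V\to\Ug$. It is obtained from
$TV\rtimes\Ug$ by imposing $[x,y]=\kappa(x,y)$, and it is called an
{\bf infinitesimal Hecke algebra} when it has the PBW property. Their main
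theorem, \cite[Theorem 4.2]{EGG}, lists all such algebras for $\gl_n$ and
$\spn_{2n}$. Our purpose is to give a short self-contained proof of this
theorem, for both families and all $n\ge1$.

The original proof begins with a larger problem, not considered here, in
which $\kappa$ takes values in distributions on the group. It locates the
support of $\kappa$ and solves that problem using a Koszul complex for
$GL_n$, and Kutz's theorem \cite{Ku} on symmetric determinantal schemes for
$Sp_{2n}$. The formulas for $\kappa$ are then extracted from integrals over
conjugacy classes. Tsymbaliuk \cite{T} treated $\mathfrak{so}_N$ in the
same way. Flake and Mackscheidt \cite{FM} recovered the symplectic and
orthogonal families inside Deligne's category, by expanding $\kappa$ in
a basis of arc diagrams and solving for the coefficients. For the Poisson
analogue of the $\gl_n$ problem, Ding and Tsymbaliuk
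\cite[Section 5]{DT} observed that $\kappa$ must be the gradient of an
invariant annihilated by the $2\times2$ minors of the matrix of partial
derivatives.

Here is an outline of our argument. In Section 2 we view $\kappa$ as a
polynomial and write the PBW property as a first order equation involving
the matrix $D$ of partial derivatives. Contracting this equation gives
$$
\Tr(P)\,\kappa(x,y)=\kappa(Px,y)+\kappa(x,Py)
$$
whenever the matrix $P$ is a left multiple of $D$. In Section 3 we verify
the formulas of \cite{EGG} by a single differentiation. To see that there
are no other solutions, we note that a homogeneous $\kappa$ of degree $m$
is determined by its pairings with the matrices
$\Tr(D^{k_1})\cdots\Tr(D^{k_s})D^l$ of total degree $m$. The identity above
removes the traces one at a time. Hence $\kappa$ is determined by one
number, its pairing with $D^m$.

The matrix $D$ appears in \cite{DT}, and products of traces and powers
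correspond to the diagrams of \cite{FM}. The saving comes from pairing
$\kappa$ with these products rather than expanding it in them. No
coefficients have to be found, and the linear relations among the products
for small $n$ play no role. Besides the diamond lemma, we use only textbook
facts: symmetrization, complete reducibility, the theorem on symmetric
polynomials, and the density of semisimple elements.

\section{The Jacobi identity}

In this section $\g$ is any finite dimensional complex Lie algebra, $V$ is
a finite dimensional $\g$-module, and $\kappa:V\times V\to\Ug$ is bilinear,
skew-symmetric, and equivariant for the adjoint action.

\subsection{The PBW criterion.}
The algebra $TV\rtimes\Ug$ is generated by $V$ and $\Ug$ subject to
$[X,v]=X\cdot v$ for $X\in\g$, $v\in V$. We grade it by placing $V$ in
degree $1$ and $\Ug$ in degree $0$, so its degree one part is $V\ot\Ug$.
The quotient
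$$
\HH_\kappa=(TV\rtimes\Ug)/\big([x,y]-\kappa(x,y):\ x,y\in V\big)
$$
is filtered. It has the \emph{PBW property} if the canonical surjection
$SV\rtimes\Ug\to\mathrm{gr}\,\HH_\kappa$ is injective.

The following criterion is standard (see \cite[Theorem 2.4]{EGG} and
\cite[Theorem 3.1]{WW}). For completeness we include the proof, which is
Bergman's proof of the classical PBW theorem.

\begin{proposition}\label{pbw}
The PBW property of $\HH_\kappa$ is equivalent to the identity
\begin{equation}\label{jac}
[\kappa(x,y),z]+[\kappa(y,z),x]+[\kappa(z,x),y]=0
\quad\mbox{in }V\ot\Ug,\qquad x,y,z\in V.
\end{equation}
\end{proposition}

\begin{proof}
The left side of (\ref{jac}) vanishes in $\HH_\kappa$, and under the PBW
property $V\ot\Ug$ embeds in $\HH_\kappa$. This proves necessity.

Conversely, take as an ordered alphabet a basis of $V$ followed by a basis
of $\g$. Order words by the number of letters from $V$, then by length,
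then lexicographically. The defining relations are rewriting rules
$ba\to ab+\{b,a\}$ for letters $b>a$, and they decrease this order. Here
the skew-symmetric operation $\{\,,\}$ is given by the Lie bracket, the
action, or $\kappa$. By the diamond lemma \cite[Theorem 1.2]{B}, the
nondecreasing words form a basis provided that, for all $c>b>a$, the two
rewritings of $cba$ agree modulo rules applied to words smaller than $cba$.
Modulo such rules their difference is
$$
[\{c,b\},a]+[\{b,a\},c]+[\{a,c\},b].
$$
If at most one letter lies in $V$, this reduces to zero because
$V\rtimes\g$ is a Lie algebra. If two do, it reduces to zero by
equivariance of $\kappa$, and if three do, by (\ref{jac}). In each case
the words rewritten have fewer letters from $V$ than $cba$, or equally many
and length two. So the nondecreasing words form a basis. As rewriting never
raises the degree, the PBW property follows.
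\end{proof}

\subsection{A first order equation.}
From now on we regard $\kappa$ as taking values in $S\g$, by means of
symmetrization. Recall that this is the isomorphism of $\g$-modules
$S\g\to\Ug$ with $X^k\mapsto X^k$ for all $X\in\g$.

Fix a basis $X_\alpha$ of $\g$ and put
$\partial_\alpha=\partial/\partial X_\alpha$. Let
$R=\C[\partial_\alpha]=S\g^*$ be the commutative graded algebra of constant
coefficient differential operators on $S\g$, and let
$$
D=\sum_\alpha X_\alpha\ot\partial_\alpha\ \in\ \End(V)\ot R.
$$
For $\xi\in V^*$ and $z\in V$, the matrix entry $\xi(Dz)\in R$ is the
derivation of $S\g$ which sends $X\in\g$ to the number $\xi(X\cdot z)$.

\begin{proposition}\label{first}
The PBW property of $\HH_\kappa$ is equivalent to the equation
\begin{equation}\label{lin}
\xi(Dz)\,\kappa(x,y)+\xi(Dx)\,\kappa(y,z)+\xi(Dy)\,\kappa(z,x)=0,
\qquad x,y,z\in V,\ \xi\in V^*.
\end{equation}
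\end{proposition}

\begin{proof}
The operator $D$ on $V\ot S\g$ lowers the polynomial degree, so power
series in $D$ make sense. We claim that
$$
[f,z]=(e^D-1)(z\ot f),\qquad f\in S\g,\ z\in V.
$$
The powers $X^k$ span $S\g$, so we may take for $f$ the formal series
$e^{tX}$. Since $D(v\ot e^{tX})=tX\cdot v\ot e^{tX}$ for all $v\in V$, both
sides are then equal to $(e^{tX}\cdot z-z)\ot e^{tX}$.

Put $J=z\ot\kappa(x,y)+x\ot\kappa(y,z)+y\ot\kappa(z,x)$. Then (\ref{jac})
says that $(e^D-1)J=0$, and (\ref{lin}) says that $DJ=0$. These are
equivalent, because the power series $(e^D-1)/D$ is
invertible.\footnote{The invertibility of this series is used in the proof
of \cite[Theorem 3.14(i)]{EGG} to compare two determinantal schemes.
A reduction of the Jacobi identity is also made in \cite[Section 4]{FM}.}
\end{proof}

Equation (\ref{lin}) and equivariance may be checked on each homogeneous
component of $\kappa$. So if $\KK_m$ denotes the space of equivariant
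skew-symmetric pairings $V\times V\to S^m\g$ satisfying (\ref{lin}), then
the PBW property holds exactly for $\kappa\in\bigoplus_m\KK_m$.

\subsection{The trace identity.}
Since $S\g$ is an $R$-module, $\kappa$ extends to an $R$-bilinear pairing
on $V\ot R$ with values in $S\g$.

\begin{lemma}\label{trace}
Let $\kappa$ satisfy (\ref{lin}), and let $P=ND$ with $N\in\End(V)\ot R$.
Then
$$
\Tr(P)\,\kappa(x,y)=\kappa(Px,y)+\kappa(x,Py),\qquad x,y\in V\ot R.
$$
\end{lemma}

\begin{proof}
By $R$-linearity, (\ref{lin}) holds for $x,y,z\in V\ot R$ and
$\xi\in V^*\ot R$. Let $v_i$, $v_i^*$ be dual bases of $V$, $V^*$. Taking
$z=v_i$, $\xi=v_i^*\circ N$ and summing over $i$, we obtain
$\Tr(P)\kappa(x,y)+\kappa(y,Px)+\kappa(Py,x)=0$.
\end{proof}

\section{General linear and symplectic cases}

\subsection{The main theorem.}
We consider a group $G\subset GL(W)$ with Lie algebra $\g$, in one of the
two situations below. As $G$ is connected, equivariance under $G$ and under
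$\g$ are the same. From now on all traces and determinants are taken on
$W$. We view $S\g$ as the algebra of polynomials in $A\in\g$, an element
$X\in\g$ being the function $\Tr(XA)$.

\smallskip
{\it The $\g=\gl_n$ case}: Here $W=\h=\C^n$, $G=GL(\h)$ and
$V=\h\oplus\h^*$. For $x\in\h^*$, $y\in\h$, define $r_m(x,y)\in S^m\g$ by
\begin{equation}\label{rm}
\sum_{m\ge0}r_m(x,y)(A)\,\tau^m=(x,(1-\tau A)^{-1}y)\det(1-\tau A)^{-1}.
\end{equation}

{\it The $\g=\spn_{2n}$ case}: Here $W=V=\C^{2n}$ carries a symplectic form
$\omega$, and $G=Sp(V)$. For $x,y\in V$ and even $m$, define
$\ell_m(x,y)\in S^m\g$ by
\begin{equation}\label{lm}
\sum_{m\ \mathrm{even}}\ell_m(x,y)(A)\,\tau^m
=\omega(x,(1-\tau^2A^2)^{-1}y)\det(1-\tau A)^{-1}.
\end{equation}
(The right side is even in $\tau$, since the adjoint of $A$ with respect to
$\omega$ is $-A$.)

\begin{theorem}[{\cite[Theorem 4.2]{EGG}}]\label{main}
The algebras $\HH_\kappa$ with the PBW property are precisely those given
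by the following pairings, where $\beta_m\in\C$ and the sums are finite.

{\rm (i)} For $\g=\gl_n$: $\kappa$ vanishes on $\h\times\h$ and on
$\h^*\times\h^*$, and $\kappa(y,x)=\sum_m\beta_mr_m(x,y)$ for $y\in\h$,
$x\in\h^*$.

{\rm (ii)} For $\g=\spn_{2n}$:
$\kappa(x,y)=\sum_{m\ \mathrm{even}}\beta_m\ell_m(x,y)$ for $x,y\in V$.
\end{theorem}

By Section 2, the theorem is a consequence of the next two propositions.

\begin{proposition}\label{exist}
Each $r_m$ (extended to $V\times V$ as in {\rm (i)}), and each $\ell_m$
with $m$ even, is a nonzero element of the corresponding space $\KK_m$.
\end{proposition}

\begin{proposition}\label{unique}
In both cases $\dim\KK_m\le1$. If $\g=\spn_{2n}$ and $m$ is odd, then
$\KK_m=0$.
\end{proposition}

To treat the two cases together, in the symplectic case we identify $W^*$
with $V$ by setting $(x,y)=\omega(x,y)$. Thus $W$ and $W^*$ are always
subspaces of $V$. For $z\in W$ and $u\in W^*$, we write $z\ot u$ for the
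operator $w\mapsto(u,w)z$ on $W$.

\subsection{Proof of Proposition \ref{exist}.}
The series (\ref{rm}) and (\ref{lm}) are visibly $G$-equivariant. Let $x,y$
be the first basis vectors of $\h^*,\h$ and $A=\mathrm{diag}(1,0,\dots,0)$;
then (\ref{rm}) equals $(1-\tau)^{-2}$. Let $x,y$ be the first pair of a
symplectic basis and $A=\mathrm{diag}(1,-1,0,\dots,0)$; then (\ref{lm})
equals $(1-\tau^2)^{-2}$. So all the pairings in question are nonzero.

To check (\ref{lin}), let $A$ range over all of $\End(W)$, and put
$$
Q=(1-\tau A)^{-1},\qquad F(x,y)=(x,Qy)\det Q\qquad(x\in W^*,\ y\in W).
$$
The derivative in the direction of a matrix $B$ satisfies
$\partial_BQ=\tau QBQ$ and $\partial_B\det Q=\tau\Tr(QB)\det Q$. Hence
\begin{equation}\label{perm}
\partial_{z\ot u}F(x,y)=\tau\big((x,Qz)(u,Qy)+(u,Qz)(x,Qy)\big)\det Q.
\end{equation}
This is \emph{symmetric in $y,z$ and symmetric in $x,u$}. Note also that
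$\xi(Dz)=\partial_B$, where $B\in\g$ is determined by
$\Tr(XB)=\xi(X\cdot z)$ for all $X\in\g$.

\smallskip
{\it The $\g=\gl_n$ case}: Let $\kappa(y,x)=-\kappa(x,y)=F(x,y)$ for
$y\in\h$, $x\in\h^*$, and let $\kappa$ vanish on $\h\times\h$ and
$\h^*\times\h^*$. Suppose $\xi$ is given on $\h$ by $u\in\h^*$, and on
$\h^*$ by $v\in\h$. Then $B=z\ot u$ for $z\in\h$, and $B=-v\ot z$ for
$z\in\h^*$. The left side of (\ref{lin}) is alternating in $x,y,z$, and it
is zero when all three lie in $\h$ or all three in $\h^*$. In the two
remaining cases it equals
\begin{align*}
\partial_{y\ot u}F(x,z)-\partial_{z\ot u}F(x,y)
 &\qquad(y,z\in\h,\ x\in\h^*),\\
\partial_{v\ot z}F(x,y)-\partial_{v\ot x}F(z,y)
 &\qquad(y\in\h,\ x,z\in\h^*).
\end{align*}
Both expressions vanish by the symmetries of (\ref{perm}).

\smallskip
{\it The $\g=\spn_{2n}$ case}: For $A\in\g$ we have
$\omega(y,Qx)=-\omega(x,(1+\tau A)^{-1}y)$. So the series (\ref{lm}) is the
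restriction to $\g$ of $\frac12\big(F(x,y)-F(y,x)\big)$; in particular, it
is skew-symmetric. If $\xi=\omega(u,\cdot)$, then
$B=\frac12(z\ot u+u\ot z)$, because this operator lies in $\g$ and
$\omega(u,X\cdot z)=\omega(z,X\cdot u)$ for $X\in\g$. Therefore four times
the left side of (\ref{lin}) is the alternating sum, over all permutations
of $x,y,z$, of
$$
\partial_{z\ot u}F(x,y)+\partial_{u\ot z}F(x,y).
$$
By (\ref{perm}), the first term is symmetric in $y,z$ and the second in
$x,z$. So the sum is zero. \qed

\subsection{Proof of Proposition \ref{unique}.}
We will use the following classical lemma. It is the one-matrix case of the
description of covariants in \cite{P}, and has a quick direct proof.

\begin{lemma}\label{cov}
Every $G$-equivariant polynomial map $P:\g\to\End(W)$ is a polynomial in
$A$ and the traces $\Tr(A^k)$, $k\ge1$.
\end{lemma}

\begin{proof}
Let $\mathfrak t\subset\g$ consist of the matrices
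$\mathrm{diag}(a_1,\dots,a_n)$, respectively
$\mathrm{diag}(a_1,-a_1,\dots,a_n,-a_n)$. For $A\in\mathfrak t$, the matrix
$P(A)$ commutes with the diagonal torus of $G$, so it is diagonal. By Weyl
group equivariance, its first entry is a polynomial in $a_1$ whose
coefficients are symmetric polynomials in $a_2,\dots,a_n$, respectively in
$a_2^2,\dots,a_n^2$. Expressing these through power sums, we write this
entry as a polynomial in $a_1$ and the $\Tr(A^k)$.

Subtract from $P$ the same polynomial in $A$ and the $\Tr(A^k)$. The first
entry now vanishes on $\mathfrak t$. So do the other diagonal entries,
since the Weyl group permutes them transitively. As the conjugates of
$\mathfrak t$ are dense in $\g$, the difference is zero.
\end{proof}

Let $\kappa\in\KK_m$, and let $e_i$, $e^i$ be dual bases of $W$, $W^*$.
For $P\in\End(W)\ot R$ put
$$
\langle P\rangle=\sum_i\kappa(Pe_i,e^i)\ \in S\g.
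$$
If $P$ is homogeneous of degree $m$, this is a number. Inside $\Tr$ and
$\langle\ \rangle$, the letter $D$ stands for $D|_W$. We will show that
the number $\langle D^m\rangle$ determines $\kappa$.

Let $\pi:V\to W$ be the projection along $\h^*$ for $\gl_n$, and the
identity for $\spn_{2n}$. For $k\ge1$ and $l\ge0$, apply Lemma \ref{trace}
to $P=\pi D^k$, $x=D^le_i$, $y=e^i$, and sum over $i$:
$$
\Tr(D^k)\,\langle D^l\rangle
=\langle D^{k+l}\rangle+\sum_i\kappa(D^le_i,\pi D^ke^i).
$$
For $\gl_n$ the last sum is zero, since $\pi$ kills $\h^*$. For $\spn_{2n}$
it equals $(-1)^k\langle D^{k+l}\rangle$, since the tensor
$\Omega=\sum_ie_i\ot e^i$ is invariant, that is,
$(1\ot D)\Omega=-(D\ot1)\Omega$. Thus
\begin{equation}\label{absorb}
\Tr(D^k)\,\langle D^l\rangle=\varepsilon_k\langle D^{k+l}\rangle,
\end{equation}
where $\varepsilon_k=1$ for $\gl_n$ and $\varepsilon_k=1+(-1)^k$ for
$\spn_{2n}$.

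Now assume that $\langle D^m\rangle=0$. Since $R=S\g^*$, the space
$E=\End(W)\ot R_m$ consists of the homogeneous polynomial maps
$\g\to\End(W)$ of degree $m$, and $D|_W$ is the map $A\mapsto A$. By Lemma
\ref{cov}, $E^G$ is spanned by the products
$\Tr(D^{k_1})\cdots\Tr(D^{k_s})D^l$ with $k_1+\dots+k_s+l=m$. Repeated use
of (\ref{absorb}) gives
$$
\big\langle\Tr(D^{k_1})\cdots\Tr(D^{k_s})D^l\big\rangle
=\varepsilon_{k_1}\cdots\varepsilon_{k_s}\langle D^m\rangle=0.
$$
So the functional $P\mapsto\langle P\rangle$ on $E$ vanishes on $E^G$. It
is $G$-invariant because $\kappa$ is equivariant, and hence by complete
reducibility it vanishes on all of $E$.

Taking $P=(y\ot x)\,p$ with $y\in W$, $x\in W^*$, $p\in R_m$, we find that
$p\,\kappa(y,x)=0$. As $p$ is arbitrary and $\kappa(y,x)$ is homogeneous of
degree $m$, it follows that $\kappa$ vanishes on $W\times W^*$. For
$\spn_{2n}$ this means that $\kappa=0$. For $\gl_n$, the pairing also
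vanishes on $\h\times\h$ and $\h^*\times\h^*$, because the identity matrix
in $\g$ acts by $2$ on $\wedge^2\h$, by $-2$ on $\wedge^2\h^*$, and by $0$
on $S\g$. So again $\kappa=0$. We have shown that the linear map
$\KK_m\to\C$, $\kappa\mapsto\langle D^m\rangle$, is injective.

Finally, let $\g=\spn_{2n}$ and let $m$ be odd. The tensor $\Omega$ is
skew-symmetric, so the flip of $(D^m\ot1)\Omega$ is
$-(1\ot D^m)\Omega=(D^m\ot1)\Omega$. The skew-symmetric pairing $\kappa$
kills this symmetric tensor. Thus $\langle D^m\rangle=0$ for every
$\kappa\in\KK_m$, and $\KK_m=0$. This proves Proposition \ref{unique}, and
with it Theorem \ref{main}. \qed

\end{document}
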